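\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}

\title{A short proof of the gap theorem for 3-connected cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Merker proved that every 3-connected cubic planar graph of circumference at least $k$ has a cycle of length between $k$ and $2k+9$. We give a short proof: in a counterexample, the maximal discs bounded by cycles shorter than $k$ are disjoint, and shrinking them to vertices leads to a contradiction with Euler's formula. The argument yields the bound $2k+3$ of Cui and Lo, and it extends to all 3-connected planar graphs.
\end{abstract}

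\section{Introduction}

For a graph $G$, the lengths of its cycles form the \emph{cycle spectrum} $\C(G)$, and the largest of these lengths is the \emph{circumference} of $G$. Many results give conditions under which $\C(G)$ meets a prescribed set. For instance, Heckman and Krakovski~\cite{heckman} showed that the cycle spectrum of a 3-connected cubic planar graph always contains a power of~2.

Merker~\cite{merker} considered the case where the prescribed set is an interval. The main theorem of~\cite{merker} says that $\C(G)$ meets $[k,2k+9]$ whenever $G$ is a 3-connected cubic planar graph of circumference at least $k$. Merker conjectured that $2k+9$ can be lowered to $2k+2$ for $k\geq 2$, but Zamfirescu~\cite{zamfirescu} found counterexamples for every even $k\geq 6$. Cui and Lo~\cite{cuilo} then lowered the bound to $2k+3$ and showed that this is also optimal for every odd $k\geq 11$. The purpose of this note is to give a simpler proof of Merker's theorem, which we obtain directly in this stronger form.

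\begin{theorem}\label{thm:main}
Let $k$ be a positive integer. Every 3-connected cubic planar graph of circumference at least $k$ has a cycle whose length lies in $[k,2k+3]$.
\end{theorem}

The proofs in~\cite{merker} and~\cite{cuilo} follow a common plan. Starting from a graph with a long face, they repeatedly merge adjacent short faces, discarding components when the graph falls apart and maintaining several invariants along the way. They then suppress the vertices of degree~2, use the invariants to exclude faces of length~2, and compare the face lengths before and after the suppression.

We replace all of these steps by one extremal choice. We take the maximal discs bounded by short cycles, observe that they are disjoint, and shrink each of them to a vertex. It does not matter what the discs contain, or whether the resulting graph is simple or 2-connected. All we need is that it is connected and has minimum degree at least~3.

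Several ingredients come from earlier work. The division into short and long cycles, the search for a long face by minimizing the interior of a long cycle (Lemma~\ref{lem:face} below), and the idea of bounding the total length of the long faces by Euler's formula are due to Merker~\cite{merker}. Disjoint short faces were contracted by Zamfirescu~\cite{zamfirescu} for $k\in\{4,5\}$ and by Cui and Lo~\cite{cuilo} for $k=4$. Our contribution is to make contraction work for every $k$ by using maximal discs instead of faces. The disjointness of these discs (Lemma~\ref{lem:discs}) follows from an uncrossing argument of a standard kind.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Confirming another conjecture of Merker, Cui and Lo showed that the graph need not be cubic. In Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, we recover this result as well.

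\begin{theorem}[Cui and Lo~\cite{cuilo}]\label{thm:general}
Let $k$ be a positive integer. Every 3-connected planar graph of circumference at least $k$ has a cycle whose length lies in $[k,2k+3]$.
\end{theorem}

Besides Euler's formula, the proof of Theorem~\ref{thm:main} uses only textbook facts, such as that every face of a 2-connected plane graph is bounded by a cycle; see~\cite{mohar}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $G$ is a 3-connected plane graph of circumference at least $k$ with no cycle length in $[k,2k+3]$. Call a cycle \emph{short} if its length is at most $k-1$, and \emph{long} otherwise. Thus long cycles exist, and they have length at least $2k+4$. Two short cycles have at most $2k-2$ edges between them, so
\begin{equation}\label{eq:union}
\text{every cycle contained in the union of two short cycles is short.}\tag{$*$}
\end{equation}
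We write $D(C)$ for the closed disc bounded by a cycle $C$, and we call a face long if its boundary cycle is long.

\begin{lemma}\label{lem:face}
The graph $G$ has a long face.
\end{lemma}
\begin{proof}
Choose a long cycle $C$ with $D(C)$ minimal under inclusion. If the interior of $C$ is not a face, then it contains a chord of $C$ or a vertex of $G$. In either case, since $G$ is 2-connected, some path $P$ through the interior joins two distinct vertices of $C$. The two cycles of $C\cup P$ that contain $P$ bound smaller discs, so they are short. Their union contains $C$, contrary to~\eqref{eq:union}.
\end{proof}

Redraw $G$ so that its outer face is long. Among the discs bounded by short cycles, let $D_1,\ldots,D_x$ be those that are maximal under inclusion (possibly $x=0$), and let $C_1,\ldots,C_x$ be their boundary cycles.

\begin{lemma}\label{lem:discs}
Any two of the discs $D_1,\ldots,D_x$ have at most one point in common. If $G$ is cubic, then they are disjoint.
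\end{lemma}
\begin{proof}
Let $i\neq j$. If $C_i$ and $C_j$ share two vertices, then $C_i\cup C_j$ is 2-connected, so its outer face is bounded by a cycle $C$. This cycle is short by~\eqref{eq:union}, and $D(C)$ contains both $D_i$ and $D_j$, contradicting their maximality. Hence $C_i$ and $C_j$ share at most one vertex. As neither disc contains the other, it follows that $D_i\cap D_j=C_i\cap C_j$. In a cubic graph, two cycles with a common vertex have a common edge, so in that case $C_i\cap C_j$ is empty.
\end{proof}

Let $y$ be the number of faces and $m$ the number of edges of $G$ that are contained in none of the discs $D_i$. These $y$ faces are long: the outer face is long by our choice, and every other short face lies in some $D_i$. Each of the $m$ edges is incident with two of these faces. Any other edge incident with one of these faces lies on some $C_i$ and has $D_i$ on its other side. Adding up the lengths of the $y$ faces therefore gives
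\begin{equation}\label{eq:count}
(2k+4)\,y\;\leq\;2m+(k-1)\,x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be as above and cubic, so that the discs $D_i$ are disjoint. Shrink each of them to a vertex. The result is a connected plane multigraph $H$ with $m$ edges, $y$ faces and $n\geq x$ vertices.

Every vertex of $H$ has degree at least~3. This is clear for the vertices of $G$ outside the discs. For a disc $D_i$, note that the outer cycle of $G$ is longer than $C_i$ and avoids the interior of $D_i$, so it has a vertex outside $D_i$. Since $G$ is 3-edge-connected, at least three edges join the vertices in $D_i$ to the remaining vertices, and all these edges survive in~$H$.

Thus $3n\leq 2m$, and Euler's formula $m=n+y-2$ yields $n\leq 2y-4$. Consequently
\begin{equation}\label{eq:euler}
x\leq 2(y-2)\qquad\text{and}\qquad m\leq 3(y-2).
\end{equation}
Substituting in~\eqref{eq:count} gives $(2k+4)\,y\leq(2k+4)(y-2)$, a contradiction.
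\end{proof}

\section{Graphs that are not cubic}\label{sec:general}

If $G$ is not cubic, then the discs may touch. However, Lemmas~\ref{lem:face} and~\ref{lem:discs} and inequality~\eqref{eq:count} still apply, so only~\eqref{eq:euler} needs another argument. We use the classical fact that the dual of a 3-connected simple plane graph is simple and 3-connected; see~\cite{mohar}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Keep the notation of Section~\ref{sec:main}, and let $G^*$ be the dual of $G$. Let $X_i$ be the set of faces in $D_i$, and let $Y$ be the set of the $y$ remaining faces. The induced subgraph $G^*[Y]$ has $m$ edges, and each $G^*[X_i]$ is connected. By Lemma~\ref{lem:discs}, the sets $X_i$ are disjoint and no edge of $G^*$ joins two of them.

Each $X_i$ has at least three neighbours in $Y$. Otherwise, by 3-connectivity, $X_i$ and its at most two neighbours make up all of $G^*$. Then $x=1$, $y\in\{1,2\}$ and $m\leq 1$, which contradicts~\eqref{eq:count}.

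In particular $y\geq 3$ (if $x=0$, then $Y=V(G^*)$). Since $G^*[Y]$ is simple and planar, we get $m\leq 3y-6$. Now delete the edges of $G^*[Y]$ from $G^*$, contract each $X_i$ to a vertex, and keep one edge from each parallel class. This leaves a simple bipartite planar graph with $x+y\geq 3$ vertices and at least $3x$ edges. Hence $3x\leq 2(x+y)-4$, that is, $x\leq 2y-4$. So~\eqref{eq:euler} holds, and it contradicts~\eqref{eq:count} as before.
\end{proof}

\end{document}
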